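# Optical rogue waves beyond the integrable ratios in the generalized inhomogeneous higher-order nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan and Dai obtained rogue waves of a higher-order nonlinear Schrödinger (NLS) equation with modulated coefficients by reducing it to the Hirota equation. Their reduction requires the self-steepening and self-frequency shift coefficients to sum to zero. We show that their model has an exact Peregrine rogue wave for an arbitrary ratio of these coefficients, supported by a differential gain and a dispersion linear in time. We then prove a converse. If an equation of the focusing class has one rational rogue wave with simple poles, of any degree, then it reduces to a Hirota equation with distance-dependent dispersion, to the Sasa–Satsuma equation, or to the new family. Away from the two integrable ratios this gives necessary and sufficient constraints and excludes higher-order rogue waves. The poles are automatically simple unless the ratio is a constant from an explicit sequence.

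**Keywords:** higher-order NLS equation, optical rogue waves, Hirota equation, Sasa–Satsuma equation, pole dynamics

## I. Introduction

The NLS equation $i\psi_z+\frac12\psi_{tt}+|\psi|^2\psi=0$ has the Peregrine rogue wave $\psi=\Pi(z,t)e^{iz}$ [1], where

$$\Pi(Z,\tau)=1-\frac{4(1+2iZ)}{1+4\tau^2+4Z^2}.\tag{1}$$

It is the first of a sequence of rational solutions; see [2] for a recent account.

For femtosecond pulses one adds third-order dispersion (TOD), self-steepening (SS) and self-frequency shift (SFS), with coefficients $\alpha_1,\alpha_2,\alpha_3$ [3]. With constant coefficients and $\alpha_1\ne0$, only two cases pass the Painlevé test [4]. They are the Hirota equation [5], with $\alpha_2+\alpha_3=0$, and the Sasa–Satsuma equation [6], with $\alpha_2+2\alpha_3=0$. Exact rogue waves are known for both [7–10]. For other ratios, approximate ones were found in [11].

Yan and Dai [12] studied the inhomogeneous model

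$$i\psi_z=\beta\psi_{tt}+(V+i\gamma)\psi+g|\psi|^2\psi+i\big[\alpha_1\psi_{ttt}+\alpha_2(|\psi|^2\psi)_t+\alpha_3\psi(|\psi|^2)_t\big]+(\mu+i\sigma)\psi_t.\tag{2}$$

Here $\beta$ is the group velocity dispersion (GVD), $g$ the Kerr coefficient, $V$ a potential, $\gamma$ the gain, $\mu$ the differential gain and $\sigma$ the walk-off. They found constraints, including $\alpha_2+\alpha_3=0$, under which (2) reduces to the Hirota equation, and deduced first- and second-order rogue waves. The related constructions [13,14] also rest on constant-coefficient integrable equations. Such constraints are sufficient for rogue waves, but they are not shown to be necessary.

If the coefficients are unrestricted, a potential can be designed around a prescribed wave, as in [15]. For example, $\gamma=-(\alpha_2+\alpha_3)(|\psi|^2)_t$ simply cancels the non-Hirota term. We therefore keep the restriction met by the families of [12], whose coefficients are polynomials of low degree in $t$. Within this class we remove the condition $\alpha_2+\alpha_3=0$ (Theorem 1) and determine the possible forms of an equation with a rogue wave (Theorem 2). To our knowledge both results are new.

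We use local expansions as in the Painlevé test [16], pole dynamics as in [17], and residue sums as in [18]. The Painlevé test concerns the general solution. Here only one solution is given, so the compatibility conditions hold only along its own poles. This leaves room for the new family.

Section II reduces the equation and derives the constraints imposed by the poles. Section III constructs the new rogue waves and proves the classification. Section IV concludes.

## II. Similarity reduction and constraints

### A. Similarity reduction

Throughout, the coefficients of (2) are real, and real-analytic in $z$ on an open interval $I$. We assume the following.

- $\alpha_1,\alpha_2,\alpha_3,\mu$ depend only on $z$, and $\alpha_1(3\alpha_2+2\alpha_3)>0$. This is the focusing sign used in [12].
- As polynomials in $t$, the coefficients $\beta,g,\gamma$ have degree at most 1, $\sigma$ at most 2, and $V$ at most 3.

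**Definition.** A *rational wave* is a solution $\psi=A(z)e^{i\varphi(z,t)}G/F$. Here $A>0$, $\varphi$ is a real polynomial in $t$ of degree at most 2, and $G,F$ are monic complex polynomials in $t$ of equal degree. All of them are real-analytic in $z$, and $F$ has no real zero. It is a *rogue wave* if
$$\Delta(z)=\sup_{t\in\mathbb R}\big||G/F|^2-1\big|$$
is not identically zero and $\inf_I\Delta=0$. It is *simple* if the complex poles of $G/F$ are simple for all $z$ outside a discrete set.

No form is assumed for the dependence on $z$, and the degree is arbitrary.

For any such $A,\varphi$ and any real-analytic $\tau_0(z)$, put

$$\psi=Ae^{i\varphi}u(\eta,\tau),\quad \tau=\tau_1t+\tau_0,\quad \tau_1=A\sqrt{\frac{3\alpha_2+2\alpha_3}{6\alpha_1}},\quad \frac{d\eta}{dz}=h=\alpha_1\tau_1^3.\tag{3}$$

Let $v=\bar u$, $\rho=uv$ and $J=(vu_\tau-uv_\tau)/2i$. Then (2) becomes

$$u_\eta=u_{\tau\tau\tau}+iBu_{\tau\tau}+(s+im)u_\tau+(\Gamma+iU+ic\rho)u+6\rho u_\tau-2ibJu,\qquad b=\frac{6(\alpha_2+\alpha_3)}{3\alpha_2+2\alpha_3}.\tag{4}$$

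With $\omega=\varphi_t$, the old and new coefficients are related by

$$\begin{aligned}
\beta&=3\alpha_1\omega-\alpha_1\tau_1B,& \mu&=3\alpha_1\omega_t-\alpha_1\tau_1^2m,\\
g&=\alpha_2\omega-hc/A^2,& \sigma&=\alpha_1\tau_1^2s+\tau_z/\tau_1+3\alpha_1\omega^2-2\beta\omega,\\
\gamma&=h\Gamma+A_z/A+(3\alpha_1\omega-\beta)\omega_t-\mu\omega,\quad& V&=-hU-\varphi_z-\alpha_1\omega^3+\beta\omega^2+\sigma\omega.
\end{aligned}\tag{5}$$

These relations can be solved in either direction. The real functions $B,c,\Gamma$ are affine in $\tau$, while $s$ and $U$ have degrees at most 2 and 3, and $m,b$ depend only on $\eta$. We write $B=B_0+B_1\tau$, and likewise for other affine functions. A prime denotes $d/d\eta$. From (5),

$$\mu-\beta_t=\alpha_1\tau_1^2(B_1-m).\tag{6}$$

The Hirota ratio is $b=0$ and the Sasa–Satsuma ratio is $b=3/2$. The constraints of [12] correspond to $b=m=s=\Gamma=0$ with $c=2B=-U$ constant.

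### B. Determining the constraints from the poles

Let $\psi$ be a rogue wave, and use its own $A$ and $\varphi$ in (3). Then $u$ is rational in $\tau$ and tends to 1 at infinity. We continue $u$ and $v$ to complex $\tau$, where $v$ satisfies the conjugate of (4).

Outside a discrete set of $\eta$, the zeros and poles of $u$ and $v$ have constant multiplicities and move analytically. We call such $\eta$ *generic*. Near a pole $p(\eta)$ we put $x=\tau-p$.

**Lemma 1.** *Let $p$ be a pole of $u$ or $v$ at a generic $\eta$. Then $u$ and $v$ have orders $-1-l$ and $-1+l$ at $p$ for some integer $l$, and $\rho\sim-(1+l^2)x^{-2}$. If $l\neq0$, then $b\equiv5(l^2-1)/(2l^2+2)$.*

*Proof.* Let the orders be $n_1,n_2$, and let $C$ be the product of the leading coefficients. If $n_1+n_2>-2$, the third derivative of the function with a pole cannot be balanced. If $n_1+n_2<-2$, the cubic derivative terms must cancel by themselves. This requires $(6-b)n_1+bn_2=(6-b)n_2+bn_1=0$, hence $n_1+n_2=0$, which is impossible.

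So $n_{1,2}=-1\mp l$. The leading balance is
$$n_1(n_1-1)(n_1-2)+C[(6-b)n_1+bn_2]=0,$$
together with the same equation with $n_1,n_2$ exchanged. Their sum gives $C=-(1+l^2)$. Their difference gives $l\,[11+l^2-(6-2b)(1+l^2)]=0$. This holds on an interval, and $b$ is analytic. ∎

From now on the wave is simple, so $l=0$. Then $u$ and $v$ have the same $N\geq1$ poles $p_j$, which are distinct, non-real and closed under conjugation. Write $u=Re^{i\theta}$, $v=Re^{-i\theta}$ and $k=\theta_\tau=J/\rho$. Equation (4) becomes

$$R_\eta=R_{\tau\tau\tau}-(3k^2+2Bk-s)R_\tau-(3k+B)k_\tau R+(\Gamma-mk)R+6R^2R_\tau,\tag{7a}$$

$$\theta_\eta=(3k+B)\frac{R_{\tau\tau}}R+(3k_\tau+m)\frac{R_\tau}R+k_{\tau\tau}-k^3-Bk^2+sk+U+[c+(6-2b)k]R^2.\tag{7b}$$

Near a pole $\theta$ is analytic, and
$$R=i(x^{-1}+y_0+y_1x+y_2x^2+\cdots),\qquad k=k_0+k_1x+k_2x^2+\cdots.$$
The $x^{-3}$ term of (7a) gives $y_0=0$. Hence

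$$\rho=1+T_\tau,\qquad T=\sum_j\frac1{\tau-p_j},\qquad J=-\sum_j\left[\frac{k_0}{(\tau-p_j)^2}+\frac{k_1}{\tau-p_j}\right].\tag{8}$$

In such sums, local coefficients are those at $p_j$.

The power sums $\pi_n=\sum_jp_j^n$ are multiples of the Laurent coefficients of $\rho$ at infinity. They are therefore real and analytic on the whole interval. We choose $\tau_0$ so that $\pi_1\equiv0$.

At infinity, $R=1-N/(2\tau^2)+O(\tau^{-3})$ and $\theta=\theta_1/\tau+O(\tau^{-2})$, with $\theta_1$ real. Equation (7a) then forces $\Gamma=0$ and removes the $\tau^2$ term of $s$. Equation (7b) gives

$$U=-c,\qquad \theta_1'=-s_1\theta_1-Nc_1.\tag{9}$$

At a pole we have
$$R_\tau/R=-x^{-1}+2y_1x+O(x^2),\quad R_{\tau\tau}/R=2x^{-2}-2y_1+O(x^2),\quad R^2=-x^{-2}-2y_1-2y_2x+O(x^2).$$
The terms $x^{-2},x^{-1},x^0$ of (7a) and the terms $x^{-2},x^{-1}$ of (7b) give, in this order,

$$p'=6y_1+W,\qquad W=3k_0^2+2B(p)k_0-s(p),\tag{10a}$$
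$$(3k_0+B(p))k_1+(2B_1-m)k_0=s_1,\tag{10b}$$
$$(B_1-m)k_1=0,\tag{10c}$$
$$2bk_0=c(p)-2B(p),\tag{10d}$$
$$(2b-3)k_1=c_1+m-2B_1.\tag{10e}$$

Since $J=O(\tau^{-2})$, we have $\sum_jk_1=0$. Summing (10e) over the poles therefore gives

$$c_1=2B_1-m,\qquad (2b-3)k_1=0.\tag{11}$$

We also need $r=\rho-1$ and $e=u_\tau v_\tau=R_\tau^2+k^2R^2=(\rho_\tau^2/4+J^2)/\rho$. The only poles of $e$ are the $p_j$. Writing $\simeq$ for equality of principal parts,

$$\begin{gathered}r^2\simeq x^{-4}+(2+4y_1)x^{-2}+4y_2x^{-1},\qquad r_{\tau\tau}\simeq-6x^{-4},\\ e\simeq-x^{-4}+(2y_1-k_0^2)x^{-2}+(4y_2-2k_0k_1)x^{-1}.\end{gathered}\tag{12}$$

Put $\delta=\min_j|\operatorname{Im}p_j|$ and $d=\max_j|p_j|\ge\delta$.

**Lemma 2.** *There is a sequence of generic $\eta$, avoiding any given discrete set, along which $\delta\to\infty$.*

*Proof.* Since $\Delta$ is continuous, there is a sequence of such points with $\Delta\to0$. Suppose that $\operatorname{Im}p_1$ stays bounded on a subsequence. Translate by $\operatorname{Re}p_1$ and extract again, so that each pole converges or escapes to infinity. By (8), $1-\rho$ converges, off finitely many points, to a nonempty sum of terms $(\tau-p)^{-2}$. Such a sum does not vanish identically on the real line. This contradicts $\Delta\to0$. ∎

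We call this the *receding sequence*, and pass to subsequences of it freely.

## III. Optical rogue wave solutions

### A. First-order rogue waves for arbitrary SS and SFS

**Theorem 1.** *Let $\alpha_1,\alpha_2,\alpha_3,A,\varphi,\tau_0$ be arbitrary as in Section II A, and let $Z(\eta)$ be any real-analytic real function. Put $\lambda=4Z/(1+4Z^2)$. Define the other coefficients of (2) by (5), with*

$$B=\tfrac12Z'-b\lambda\tau,\quad m=-2b\lambda,\quad c=-U=Z',\quad s=2b\lambda Z-6,\quad\Gamma=0.\tag{13}$$

*Then $\psi=Ae^{i\varphi}\Pi(Z,\tau)$ is a simple rational wave. It is a rogue wave if and only if $Z$ is unbounded.*

*Proof.* Put $a=-(1+2iZ)$, $d^2=Z^2+\frac14$ and $D=\tau^2+d^2$. Then $\Pi=1+a/D$, $\lambda=Z/d^2$ and $4d^2+a=2iZa$. Also
$$\rho=1-\frac2D+\frac{4d^2}{D^2},\quad J=\frac{4Z\tau}{D^2},\quad\Pi_\tau=-\frac{2a\tau}{D^2},\quad\Pi_{\tau\tau}=\frac{6a}{D^2}-\frac{8ad^2}{D^3}.$$
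These formulas give

$$\begin{gathered}i\big(\Pi_{\tau\tau}+2(\rho-1)\Pi\big)=2\Pi_Z,\qquad\Pi_{\tau\tau\tau}+6\rho\Pi_\tau=6\Pi_\tau,\\
2J\Pi+\lambda(\tau\Pi_{\tau\tau}+2\Pi_\tau)=\frac{2\lambda\tau(4d^2+a)}{D^2}=-2i\lambda Z\,\Pi_\tau.\end{gathered}\tag{14}$$

The right side of (4) is therefore $Z'\Pi_Z+(s+6-2b\lambda Z)\Pi_\tau=Z'\Pi_Z$, as required. Finally, $\Delta=2/d^2$. ∎

The first two identities in (14) express the known fact that $\Pi$ solves the Hirota equation [7]. The third shows that, on this profile, the non-Hirota term $J\Pi$ can be balanced by linear terms.

For example, take constants with $3\alpha_2+2\alpha_3=6\alpha_1$, which only fixes the unit of intensity. With $\lambda=4z/(1+4z^2)$, set

$$\begin{gathered}\beta=-\tfrac12+(\alpha_2+\alpha_3)\lambda t,\qquad\mu=2(\alpha_2+\alpha_3)\lambda,\\ \sigma=-6\alpha_1+2(\alpha_2+\alpha_3)\lambda z,\qquad g=-1,\qquad V=\gamma=0.\end{gathered}\tag{15}$$

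Then the undistorted Peregrine wave $\Pi(z,t)e^{iz}$ solves (2) exactly. The ratio $\alpha_2:\alpha_3$ is free, and pure self-steepening, $\alpha_3=0$, is included.

In general, (6) and (13) give

$$\mu-\beta_t=(\alpha_2+\alpha_3)A^2\lambda.\tag{16}$$

This net differential gain vanishes in both families of [12]. Since $b$ does not depend on the choices in (3), no such transformation maps (2) to the Hirota or Sasa–Satsuma equation when $b\not\equiv0,\frac32$. Moreover, $k_n$ enters the $x^{n-2}$ term of (7b) with the factor $n^2-4n+2b$. The resonances are thus non-integer, and the Painlevé test fails, unless $4-2b$ is a perfect square.

### B. Rogue waves of arbitrary order

**Theorem 2.** *Suppose that (2) has a simple rogue wave. Apply (3) with its $A$ and $\varphi$ and a suitable $\tau_0$. Then $\Gamma=0$, $U=-c$, and one of the following holds.*

- **(H)** *$b=m=0$ and $c=2B$, and $B,s$ depend only on $\eta$.*
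- **(S)** *$b=\frac32$ and $m=0$, $c=B$ is constant, and $s$ depends only on $\eta$.*
- **(N)** *$b\not\equiv0$, the coefficients are given by (13) with $Z$ unbounded, and $u=\Pi(Z,\tau)$.*

In (H) and (S), $s$ can be changed at will through $\tau_0$.

Case (H) is the Hirota equation with an arbitrary GVD $B(\eta)$, a mixture of two commuting flows (cf. [19]). By Theorem 1 with $b=0$, it has a rogue wave whenever $\int B\,d\eta$ is unbounded. Case (S) is the constant-coefficient Sasa–Satsuma equation in a moving frame. Its rogue waves, for suitable background frequencies, are given in [9,10].

**Corollary.**

1. *Let $\alpha_2+\alpha_3\not\equiv0$ and $\alpha_2+2\alpha_3\not\equiv0$. Then (2) has a simple rogue wave if and only if it is an equation of Theorem 1 with $Z$ unbounded. Every simple rogue wave is then of first order.*
2. *Suppose that $\mu\equiv\beta_t$, or that no coefficient depends on $t$. Then a simple rogue wave can exist only if $\alpha_2+\alpha_3\equiv0$ or $\alpha_2+2\alpha_3\equiv0$.*
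3. *The word "simple" can be deleted in Theorem 2 and in parts 1 and 2, unless*
$$\frac{\alpha_3}{\alpha_2}\equiv\frac{3(l^2-9)}{2(l^2+11)}\quad\text{for some }l=1,2,3,\dots\tag{17}$$

*Proof.* Part 1 combines the two theorems, and part 3 is Lemma 1. For part 2 we exclude (N), in which $B_1=-b\lambda\not\equiv0$. If $\mu\equiv\beta_t$, this contradicts (16). If no coefficient depends on $t$, the $t^3$ term of $V$ in (5) gives $\omega_t=0$. The formula for $\beta$ then gives $B_1=0$. ∎

The proof of Theorem 2 rests on the following lemma.

**Lemma 3.** *Suppose that, at each point of the receding sequence, all poles satisfy $k_1=0$ and $k_0=\kappa(p)$ for some real affine function $\kappa=\kappa_0+\lambda\tau$. Then, along a subsequence, each of the $N$ numbers $k_0$ tends to $0$, $i$ or $-i$, and not all of them tend to $0$.*

*Proof. Step 1: an identity.* By (8), $J=(\kappa T)_\tau$, so $k=\kappa+(\lambda T-\kappa)/\rho$. At a pole, $T=x^{-1}+T_0-(1+2y_1)x+O(x^2)$ for some $T_0$. Hence
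$$k_2=k_0-\lambda T_0,\qquad k_3=\lambda(2+4y_1).$$
Let
$$M=\frac{v_\tau u_{\tau\tau}-u_\tau v_{\tau\tau}}{2i}=2kR_\tau^2+k_\tau RR_\tau-kRR_{\tau\tau}+k^3R^2.$$
The first expression shows that $M$ has no poles other than the $p_j$. The second expression and (12) give
$$\begin{aligned}
M&\simeq(6k_0y_1+2k_2-k_0^3)x^{-2}+(12k_0y_2+3k_3)x^{-1},\\
L:=r^2+\tfrac16r_{\tau\tau}&\simeq(2+4y_1)x^{-2}+4y_2x^{-1},\\
2Tr+r_\tau&\simeq-2T_0x^{-2},\\
E:=e-r^2-\tfrac13r_{\tau\tau}&\simeq-(k_0^2+2y_1+2)x^{-2}.
\end{aligned}$$
The function $E$ is $O(\tau^{-4})$ and has no residues, so it has a rational primitive $\hat E=O(\tau^{-3})$. We obtain

$$2\sum_j\frac{k_0+k_0^3}{(\tau-p_j)^2}=M-3\kappa L-\lambda(2Tr+r_\tau)-3(\kappa\hat E)_\tau,\tag{18}$$

because the two sides have the same principal parts and vanish at infinity. This holds at every generic $\eta$ where $k_1=0$ and $k_0=\kappa(p)$.

*Step 2: $K=\max_j|k_0|$ is eventually positive.* If $K=0$, then $J\equiv0$ and $u=v$ is real, with residues $\pm i$. By (8), $\int(u^2-1)\,d\tau=0$ and $u-1=O(\tau^{-2})$. Thus
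$$0<\|u-1\|_{L^2}^2=-2\int(u-1)\,d\tau\in4\pi\mathbb Z.$$
The partial fractions of $u$ give $\|u-1\|_{L^2}^2\le\pi N^2/\delta$. So $\delta\le N^2/4$, which eventually fails.

*Step 3: the limit.* Since $\pi_1=0$, we have $|\kappa_0|\le K$ and $|\lambda|d\le2K$. For $|\tau|\ge2d$, (8) gives
$$T=O(|\tau|^{-1}),\qquad r=O(|\tau|^{-2}),\qquad J=O(K|\tau|^{-2}).$$
Each derivative gains a factor $|\tau|^{-1}$, and the constants depend only on $N$. Hence $E=O((1+K^2)|\tau|^{-4})$ there. On $2d\le|\tau|\le3d$, the right side of (18) is therefore $O((K+K^3)d^{-4})$.

Put $\tau=d\zeta$, $\xi_j=p_j/d$ and $f(\xi)=[\kappa(d\xi)+\kappa(d\xi)^3]/(K+K^3)$. Then
$$\sum_j\frac{f(\xi_j)}{(\zeta-\xi_j)^2}=O(d^{-2})\qquad(2\le|\zeta|\le3).$$
The polynomial $f$ has bounded coefficients, so we may assume that $f$ and the $\xi_j$ converge. In the limit, the double pole at each limit point must vanish. Poles with the same limit point contribute equal coefficients, so $f(\xi_j)\to0$ for every $j$.

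At a pole with $|k_0|=K$, this gives $|K^2-1|/(1+K^2)\to0$, so $K\to1$. Consequently $k_0+k_0^3\to0$ at every pole. ∎

*Proof of Theorem 2.* Section II B gave $\Gamma=0$ and $U=-c$. Two cases remain.

**Case I. $k_1=0$ at all poles, for all generic $\eta$.**

By (10b) and (11), $c_1k_0=s_1$. If $c_1\not\equiv0$, all the $k_0$ equal one real number, which contradicts Lemma 3. Hence $c_1=s_1=0$ and $m=2B_1$. By (9), $\theta_1$ is constant.

If $b\equiv0$, then (10d) says that the real affine function $c-2B$ has a non-real zero. So $c=2B$ and $B_1=m=0$. This is (H).

Let $b\not\equiv0$. By (10d), $k_0=\kappa(p)$ with $\kappa=(c-2B)/2b=\kappa_0+\lambda\tau$. By (8), $\theta_1=\sum_jk_0=N\kappa_0$. This real constant has a purely imaginary limit by Lemma 3, so $\kappa_0=0$. The same lemma gives $\lambda\not\equiv0$.

*The function $T$ is odd.* Work at a generic $\eta$ with $b\lambda\ne0$. The left side of (18) equals
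$$2\sum_{n\ge0}(n+1)(\lambda\pi_{n+1}+\lambda^3\pi_{n+3})\,\tau^{-n-2}.$$
Suppose that $l$ is the least odd index with $\pi_l\neq0$. Then $l\ge3$, and the even part of this series begins with $2(l-2)\lambda^3\pi_l\tau^{1-l}$.

The right side of (18) is determined by $T$ through $\rho=1+T_\tau$ and $J=\lambda(\tau T)_\tau$, and it is odd when $T$ is odd. Deleting the even part of $T$ changes $r$ by $O(\tau^{-l-2})$ and $J$ by $O(\tau^{-l-1})$. It therefore changes the right side by $O(\tau^{-l-2})$. So the even part of the right side is $O(\tau^{-l-2})$, a contradiction.

*There are two poles.* Since $\rho$ is even, the poles $p$ and $-p$ have the same $y_1$. Subtracting their equations (10a) gives $p'=2B_0\lambda p$. So each ratio $\pi_{2n}/\pi_2^n$ is locally constant where $\pi_2\neq0$.

Let $N_*\ge1$ be the number of nonzero limits in Lemma 3. Since $k_0=\lambda p$, we have $\lambda^{2n}\pi_{2n}\to(-1)^nN_*$ for $n\ge1$. In particular $\pi_2\not\equiv0$. By analyticity the ratios are constant on the whole interval, and they equal their limits $N_*^{1-n}$. Thus
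$$\sum_j\big(N_*p_j^2/\pi_2\big)^n=N_*\qquad\text{for all }n\ge1.$$
Power sums determine a finite collection of nonzero numbers, so all the $p_j^2$ are equal. The poles are distinct and non-real. Hence $N=2$, and they are $\pm id$.

*The coefficients.* Since $\theta_1=0$, we have $u=1+a/(\tau^2+d^2)$ for some complex $a$. Comparison with (8) gives $\operatorname{Re}a=-1$ and $|a|^2=4d^2$. So $u=\Pi(Z,\tau)$ with $Z$ real-analytic, and $Z$ is unbounded because $\inf\Delta=0$.

The relation $J=\lambda(\tau T)_\tau$ gives $\lambda=Z/d^2$. The definition of $\kappa$ gives $c=2B_0$ and $B_1=-b\lambda$, hence $m=-2b\lambda$. By (14), equation (4) now reads
$$(Z'-2B_0)\Pi_Z=(s+6-2b\lambda Z)\Pi_\tau.$$
The left side is even in $\tau$ and the right side is odd, so both vanish. This is (N).

**Case II. $k_1\ne0$ at some pole, for some generic $\eta$.**

By (10c), (11) and analyticity, $b\equiv\frac32$ and $m\equiv c_1\equiv B_1$. So $q=(c-B)/3$ does not depend on $\tau$. Put $\kappa=q-B/3=\kappa_0+\lambda\tau$, so that $B_1=-3\lambda$. Equations (10d) and (10b) become

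$$k_0=\kappa(p),\qquad 3qk_1=s_1+3\lambda\kappa(p).\tag{19}$$

We need one more order of (7b). With $w=3k+B$, so that $w(p)=3q$, that equation reads
$$\theta_\eta=w\frac{R_{\tau\tau}}R+w_\tau\frac{R_\tau}R+\frac{w_{\tau\tau}}3+(w+3q)R^2-k^3-Bk^2+sk-c.$$
The coefficient of $x$ on the left is $\kappa_\eta(p)+(\lambda-k_1)p'$. On the right it is
$$6y_1(\lambda-k_1)-12qy_2-Wk_1+3\lambda k_0^2+s_1k_0+3\lambda.$$
Using (10a) and $B(p)=3q-3k_0$, we obtain

$$12qy_2=6\lambda k_0^2+(s_1-6\lambda q)k_0+\lambda(s(p)+3)-\kappa_\eta(p).\tag{20}$$

Suppose first that $\lambda\equiv0$. Summing the second equation of (19) over the poles gives $s_1=0$. Since some $k_1\ne0$, it follows that $q\equiv0$. Then (20) gives $\kappa_\eta=0$. So $c=B$ is constant and $m=0$. This is (S).

It remains to exclude $\lambda\not\equiv0$. In that case $q\not\equiv0$, since otherwise (19) would make the poles real. We work where $\lambda q\ne0$. From (19) and $\sum_jk_1=\pi_1=0$,
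$$k_1=\nu p,\qquad\nu=\lambda^2/q\neq0.$$
By (20), $y_2$ is a quadratic polynomial in $p$ with leading coefficient $\lambda\nu/2$.

Both $e$ and $r^2$ are $O(\tau^{-4})$, so the residues of each sum to zero. By (12), $\sum_jk_0k_1=0$. Since this sum equals $\lambda\nu\pi_2$, we have $\pi_2=0$. Comparing principal parts in (12) also gives

$$e-\frac{r_{\tau\tau}}4-\frac{r^2}2=\sum_j\left[-\frac{1+\kappa(p_j)^2}{(\tau-p_j)^2}+\frac{2y_2-2k_0k_1}{\tau-p_j}\right].\tag{21}$$

Along the receding sequence, put $\tau=d\zeta$ and $\xi_j=p_j/d$. The right side of (21) becomes
$$\sum_j\left[\frac{P(\xi_j)}{(\zeta-\xi_j)^2}+\frac{Q(\xi_j)}{\zeta-\xi_j}\right],\qquad P(\xi)=-\frac{1+(\kappa_0+\lambda d\xi)^2}{d^2},$$
where $Q$ is a quadratic polynomial with leading coefficient $-\lambda\nu d$.

Let $\Lambda$ be the largest of $\nu^2$ and the moduli of the coefficients of $P$ and $Q$. With $K=\max_j|k_0|$, we have $(1+K^2)/d^2=O(\Lambda)$. On $2\le|\zeta|\le3$, (8) gives
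$$J=-\nu S+O(K/d^2),\qquad S=\sum_j\frac{\xi_j}{\zeta-\xi_j}.$$
So the left side of (21) is $\nu^2S^2+O(\Lambda/d)$. Divide by $\Lambda$ and pass to a convergent subsequence, keeping the notation $\xi_j$ and $S$ for the limits. Then

$$\varepsilon S^2=\sum_j\left[\frac{P_*(\xi_j)}{(\zeta-\xi_j)^2}+\frac{Q_*(\xi_j)}{\zeta-\xi_j}\right].\tag{22}$$

Here $\varepsilon\ge0$ and $(\varepsilon,P_*,Q_*)\ne0$. Moreover $\max_j|\xi_j|=1$ and $\sum_j\xi_j=\sum_j\xi_j^2=0$.

- If $\varepsilon=0$, every $\xi_j$ is a common zero of $P_*$ and $Q_*$. So the $\xi_j$ take at most two values. The two vanishing sums then force all $\xi_j=0$.
- If $\varepsilon>0$, then $|\lambda\nu|d\le\Lambda=O(\nu^2)$, so $\lambda=O(\sqrt\Lambda/d)$. The coefficients of $\xi$ and $\xi^2$ in $P$ are then $o(\Lambda)$, and $P_*$ is a real constant $\le0$. At a value $\xi$ taken $n$ times, the double poles in (22) give $\varepsilon n\xi^2=P_*$. So every $\xi_j^2$ is real and $\le0$, and again all $\xi_j=0$.

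Both alternatives contradict $\max_j|\xi_j|=1$. This completes the proof. ∎

## IV. Conclusions

The condition $\alpha_2+\alpha_3=0$ of [12] is not needed for exact rogue waves of (2). A linear time dependence of the GVD and the net differential gain (16) support the Peregrine wave for every ratio of SS to SFS in the focusing regime. Within the class considered, this is the only way to obtain a simple rational rogue wave away from the two integrable ratios, and it gives no wave of higher order.

Three questions are not settled here.

- For the constant ratios (17), which include $\alpha_3=0$ and the two integrable ratios, we have not classified waves whose poles stay multiple during propagation.
- In (H) and (S) we have determined the form of the equation, but not the exact parameter range in which rogue waves occur.
- We make no claim of stability. A nonzero net differential gain amplifies one side of the spectrum at a rate that grows with frequency, so a stability analysis would need a model with finite gain bandwidth.
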